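\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\LOdeg}{LOdeg}
\DeclareMathOperator{\ILOdeg}{ILOdeg}
\DeclareMathOperator{\EDdeg}{EDdeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title[Linear optimization and multiplicity estimates]
{Linear optimization on real varieties and\\ multiplicity estimates}
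\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The linear optimization degree of an affine variety counts the critical points
of a general linear function. We show that this single number bounds the
geometry of a smooth real variety, provided some linear function has a
nondegenerate local minimum on it. Our main result is a sharp multiplicity
estimate, independent of the dimension: a nonzero polynomial function of degree
$k$ vanishes at the critical points to average order at most $2k$. For singular
varieties, the estimate holds with a correction given by the characteristic
cycle of the intersection complex. It follows that the degree of a smooth real
$d$-fold with a real point is at most $2^d$ times its Euclidean distance degree.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X\subset\bC^n$ be an irreducible affine variety of dimension $d\ge1$. Its
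\emph{linear optimization (LO) degree} $\LOdeg(X)$ counts the critical points of
a general linear function on the smooth locus $X_{\reg}$. Maxim, Rodriguez, Wang
and Wu \cite{MRWW} placed this number at the head of a sequence
$b_0(X),\dots,b_d(X)$, the \emph{LO bidegrees}, which ends with $b_d(X)=\deg X$.
They proved that $b_i(X)$ is the LO degree of a general affine section of
codimension $i$, and that the sequence determines the Chern--Mather class of $X$.
The Euclidean distance (ED) degree of \cite{DHOST} is a special case: it is the
LO degree of the graph of the squared norm over $X$. These numbers serve as
measures of the complexity of optimization, and much work has gone into computing
them, or bounding them from above, in terms of the geometry of $X$.

This paper is about the opposite direction. If an optimization problem has few
critical points, must the model be simple? Taken literally, the answer is no. For
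every $m\ge2$, the surface and the curve
\begin{equation}\label{eq_two}
\{x_3=x_1x_2+x_1^m\}\subset\bC^3,\qquad \{(t^{m-1},t^m)\mid t\in\bC\}\subset\bC^2
\end{equation}
have LO degree one and degree $m$. However, the surface is a saddle, on which no
linear function has a nondegenerate local minimum, and the curve hides its degree
in a singular point. We prove that nothing else can go wrong.

We call $X$ \emph{real} if it is defined over $\bR$. Smoothness and
irreducibility always refer to the complex variety. An \emph{elliptic point} of
$X$ is a real point of $X_{\reg}$ at which some real linear function has a
nondegenerate local minimum on $X_{\reg}(\bR)$. Such a point exists, for
instance, if $X$ is smooth and $X(\bR)$ is compact and nonempty.

To account for singularities, let $IC_X$ be the intersection complex of $X$,
normalized to be a perverse sheaf on $\bC^n$, and write its characteristic cycle
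as $CC(IC_X)=\sum_S m_S[T^*_S\bC^n]$. Here $S$ runs over irreducible subvarieties
of $X$, the $m_S$ are nonnegative, and $m_X=1$. We define the \emph{intersection
LO degree} of $X$ by
\begin{equation}\label{eq_ilo}
\ILOdeg(X):=\sum_S m_S\LOdeg(S),
\end{equation}
where a point has LO degree one. It equals $\LOdeg(X)$ whenever $CC(IC_X)$ is
irreducible, in particular when $X$ is smooth. By \cite[Corollary 1.2]{MRWW}, it
is also the Euler characteristic $\chi(\bC^n\setminus H,IC_X)$, for a general
affine hyperplane $H$.

Fix a finitely generated field $\Bbbk\subset\bR$ over which $X$ is defined. A
linear function $\ell=u_1x_1+\dots+u_nx_n$ is called \emph{generic} if the
$u_i\in\bC$ are algebraically independent over $\Bbbk$. Our main result is the
following multiplicity estimate.

\begin{theorem}\label{thm_main}
Let $X\subset\bC^n$ be an irreducible real variety with an elliptic point, and
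let $Z$ be the set of critical points on $X_{\reg}$ of a generic linear function.
If $f\in\bC[x_1,\dots,x_n]$ has degree at most $k$ and does not vanish
identically on $X$, then
\begin{equation}\label{eq_main}
\sum_{p\in Z}\ord_p(f|_X)\le 2k\cdot\ILOdeg(X).
\end{equation}
In particular, if $X$ is smooth, the average order of vanishing of $f|_X$ on $Z$
is at most $2k$.
\end{theorem}

The bound involves neither the dimension nor the degree of $X$, and nothing is
assumed at infinity. Equality occurs on smooth varieties of every LO degree
(Example \ref{ex_sharp}). Already at one very general point of $X$, the theorem
replaces the B\'ezout bound $k\deg X$ for the order of vanishing by
$2k\ILOdeg(X)$, which can be exponentially smaller.

Let $h_X(k)$ be the dimension of the space of functions on $X$ given by
polynomials of degree at most $k$. Theorem \ref{thm_main} yields a converse to
the B\'ezout-type upper bounds for the number of critical points.

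\begin{theorem}\label{thm_deg}
Let $X$ be a $d$-dimensional irreducible real variety with an elliptic point, and
set $b=\LOdeg(X)$ and $r=\ILOdeg(X)$. Then
\begin{equation}\label{eq_hilb}
h_X(k)\le b\binom{d+\lfloor 2kr/b\rfloor}{d}\quad\text{for all }k\ge0,
\qquad\text{and}\qquad \deg X\le b\Bigl(\frac{2r}{b}\Bigr)^d.
\end{equation}
In particular, if $X$ is smooth, then
\begin{equation}\label{eq_deg}
\deg X\le 2^d\cdot\LOdeg(X).
\end{equation}
\end{theorem}

Inequality \eqref{eq_deg} is sharp in every dimension, and it is sharp up to a
factor less than $2$ for every pair $(d,b)$. We record two consequences. First,
on a smooth real variety the initial LO bidegree controls all the others, and
hence the Chern--Mather class.

\begin{corollary}\label{cor_bideg}
Let $X$ be a $d$-dimensional smooth irreducible real variety with an elliptic
point. Then, for $0\le i\le d$,
\[
2^{i-d}\deg X\le b_i(X)\le\bigl(2^d\,b_0(X)\bigr)^{d-i+1}.
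\]
\end{corollary}

Secondly, only finitely many shapes are available to a model of given complexity,
even if the ambient dimension is allowed to vary.

\begin{corollary}\label{cor_finite}
Fix $d$ and $r$. Every $d$-dimensional irreducible real variety $X$ with an
elliptic point and with $\ILOdeg(X)\le r$ has degree at most $(2r)^d$, and spans
an affine space of dimension less than $r\binom{d+2r}{d}$. The pairs
$(X,X(\bR))$ fall into finitely many homeomorphism types.
\end{corollary}

For the nearest point problem, the hypothesis on elliptic points is automatic.
We write $|x|^2=x_1^2+\dots+x_n^2$, also for complex $x$. Recall that $\EDdeg(X)$
counts the critical points of $|x-y|^2$ on $X_{\reg}$ for a general $y$.

\begin{theorem}\label{thm_ed}
Let $X\subset\bC^n$ be a $d$-dimensional irreducible real variety with a real
smooth point, and let $Z$ be the set of critical points of $|x-y|^2$ on
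$X_{\reg}$, where the coordinates of $y$ are algebraically independent over
$\Bbbk$. If $f$ is a polynomial of degree at most $k$ in $x_1,\dots,x_n,|x|^2$
which does not vanish identically on $X$, then
\[
\sum_{p\in Z}\ord_p(f|_X)\le 2k\sum_S m_S\EDdeg(S).
\]
If $X$ is smooth, or more generally if $CC(IC_X)$ is irreducible, then
\[
\deg X\le 2^d\cdot\EDdeg(X),
\]
and for given $d$ and $\EDdeg(X)$ the pairs $(X,X(\bR))$ fall into finitely many
homeomorphism types.
\end{theorem}

The proof of Theorem \ref{thm_main} compares the two ends of the Laplace integral
$\int f\omega\,e^{-\tau\ell}$, where $\omega$ is a top form on $X$. As
$\tau\to0$, a polynomial of degree $k$ creates a pole of order at most $k$. As
$\tau\to\infty$, vanishing to order $m$ at a critical point gains a factor
$\tau^{-m/2}$. These integrals satisfy a linear differential system of rank
$\ILOdeg(X)$, and a Wronskian argument shows that the gain cannot outweigh the
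pole unless the leading terms cancel. The real structure is used only once: at a
local minimum, the Gaussian mean of a square is positive. All of this is carried
out algebraically, so that no question of convergence arises.

\begin{remark}
We do not obtain bounds for the intermediate bidegrees which are linear in $b_0$.
In particular, we do not know whether $b_1(X)\le2d\cdot b_0(X)$ under the
hypotheses of Corollary \ref{cor_bideg}.
\end{remark}

\subsection{Comparison with other works}
Formulas and upper bounds for algebraic degrees of optimization can be found in
\cite{NR,DHOST,MRWW} and, most recently, in \cite{Goe}, which studies the gap
between the LO bidegrees and the polar degrees of the projective closure
$\overline X$. When the hyperplane at infinity is not a point of the dual variety
of $\overline X$, this gap vanishes \cite[Proposition 6.2]{MRWW}. A positive LO
degree is then the degree of the dual hypersurface, so that biduality gives some
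bound for $\deg X$, polynomial in $\LOdeg(X)$ with an exponent depending on $n$.
Without that assumption, the gap is unbounded and the argument fails, as
\eqref{eq_two} shows. We are not aware of an earlier bound for the degree in
terms of the LO degree or the ED degree which allows arbitrary behavior at
infinity.

Two results in differential geometry have the same shape as \eqref{eq_hilb}. For
$k=1$ and $b=r=1$, we find that $X$ spans an affine space of dimension at most
$d(d+3)/2$, which is Kuiper's bound for tight immersions \cite{Kui}. Ni \cite{Ni}
bounds the order of vanishing of a holomorphic function by its order of growth on
K\"ahler manifolds with nonnegative bisectional curvature and maximal volume
growth, and deduces a sharp dimension estimate. Neither result is used here.

Our tools are classical. The use of Laplace integrals to study critical points
goes back to Pham \cite{Pham} and Malgrange \cite{Mal}. The generic rank of a
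Fourier transform was computed by Brylinski \cite{Bry} and by Ito--Takeuchi
\cite{IT}. Proposition \ref{prop_zero} is a variant of Shidlovsky's lemma from
transcendence theory; see \cite{Shi,BB}. What is new is their combination with
real positivity and with the Galois symmetry of the critical points, which turns
a zero estimate in the single variable $\tau$ into a sharp one on $X$.


\section{Generic critical points. Galois symmetry}\label{sec_crit}

In this section and the next two, $X$ satisfies the hypotheses of Theorem
\ref{thm_main}, and we put $b=\LOdeg(X)$ and $r=\ILOdeg(X)$.

Any two generic linear functions are conjugate under $\Aut(\bC/\Bbbk)$. Such an
automorphism acts on the points of $X$ and on the coefficients of polynomials,
and it preserves degrees and orders of vanishing. Hence it is enough to prove
Theorem \ref{thm_main} for one generic $\ell$. A nondegenerate local minimum
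persists under small perturbations, and the generic real linear functions are
dense because $\Bbbk$ is countable. We may therefore fix a \emph{real} generic
$\ell=\sum u_ix_i$ having a nondegenerate local minimum at a real point
$p_0\in X_{\reg}$.

Let $K=\Bbbk(u_1,\dots,u_n)\subset\bR$, and let $F$ be the algebraic closure of
$K$ in $\bC$. The derivations $\partial/\partial u_i$ of $K$ extend uniquely to
$F$.

\begin{lemma}\label{lem_crit}
The critical set $Z$ of $\ell$ on $X_{\reg}$ consists of $b\ge1$ nondegenerate
critical points, and it has the following properties.
\begin{enumerate}
\item The group $\Aut(\bC/K)$ acts transitively on $Z$.
\item Every dense open subset of $X$ defined over $\Bbbk$ contains $Z$.
\item The values $\ell(p)$, for $p\in Z$, are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
The conormal bundle $\Lambda=T^*_{X_{\reg}}\bC^n$ is smooth, geometrically
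irreducible, $n$-dimensional, and defined over $\Bbbk$. Its projection to the
space of covectors is \'etale at $(p,u)$ exactly when $p$ is a nondegenerate
critical point of $\sum u_ix_i$. It is thus dominant, and generically \'etale of
degree $b$. The set $Z$ is the fiber over a generic point, so it is the set of
$K$-embeddings of the function field $\Bbbk(\Lambda)$ into $\bC$. This gives (1).
It also gives (2), as $\Lambda$ dominates $X$.

A point $p=(p_1,\dots,p_n)\in Z$ has coordinates in $F$. Differentiating the
equations of $X$, which have coefficients in $\Bbbk$, we see that
$\partial p/\partial u_i$ is tangent to $X$ at $p$. Hence it is annihilated by
$\ell$, and $\partial(\ell(p))/\partial u_i=p_i$. So the element $\ell(p)\in F$
determines $p$, which proves (3).
\end{proof}


\section{The Fourier transform along a generic line}\label{sec_fourier}

Let $D$ be the Weyl algebra of $\bA^n_\Bbbk$. We identify $D$-modules with their
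spaces of global sections, and refer to \cite{HTT} for the general theory.

Choose $q\in\Bbbk[x]$ such that $U=X\setminus\{q=0\}$ is nonempty and smooth, and
carries a nowhere vanishing $d$-form defined over $\Bbbk$. Consider the right
$D$-module
\[
M'=\Omega^d(U)\otimes_{D_U}D_{U\to\bA^n},
\]
the direct image of $\Omega^d_U$. It contains $\Omega^d(U)$, on which polynomials
act by multiplication. Let $M\subset M'$ be the minimal extension. It is regular
holonomic, and its complexification corresponds to $IC_X$. Since $M'/M$ is
supported on $\{q=0\}$, multiplication by a power of $q$ produces a form
\[
\omega\in M\cap\Omega^d(U)
\]
which vanishes nowhere on $U$. We fix it from now on. By Lemma \ref{lem_crit},
$Z\subset U$.

Let $\tau$ be a new variable. We form the left $D$-module
$E=F[\tau^{\pm1}][x]\,e^{-\tau\ell}$, and set
\[
G:=M\otimes_DE,\qquad [m]:=m\otimes e^{-\tau\ell}\in G\quad\text{for }m\in M.
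\]
The operators $\partial/\partial\tau$ and $\partial/\partial u_i$ on $E$ commute
with each other and with $D$. They induce commuting operators $\nabla$ and
$\nabla_i$ on the $F[\tau^{\pm1}]$-module $G$, satisfying the Leibniz rule. The
operator $\nabla$ is $F$-linear, and
\begin{equation}\label{eq_x}
[m\,x_i]=-\tau^{-1}\nabla_i[m]\qquad\text{for }m\in M.
\end{equation}
Write $G_0=G\otimes F((\tau))$ and $G_\infty=G\otimes F((\tau^{-1}))$ for the two
formal completions. We need the following known facts.

\begin{proposition}\label{prop_known}
The module $G$ is free of rank $r$ over $F[\tau^{\pm1}]$. The connection
$(G_0,\nabla)$ is regular. The connection $G_\infty$ is a finite direct sum of
subconnections, indexed by elements $c\in F$, on which $\nabla+c$ is regular.
\end{proposition}

\begin{proof}
Let $P=H^0\ell_+(M\otimes_\Bbbk F)$. It is a holonomic module on the affine line
with coordinate $t$, regular everywhere including infinity. We have
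$G=P\otimes_{F[\partial_t]}F[\tau^{\pm1}]$, with $\partial_t$ acting as $-\tau$.
So $G$ is the localized Fourier--Laplace transform of $P$. Such a transform is
free of finite rank, regular at $\tau=0$, and has the stated decomposition at
$\tau=\infty$; see \cite{Mal} or \cite[Chapter V]{Sab}. These properties are
insensitive to the extension $F\subset\bC$.

The coordinates of $\tau u$ are algebraically independent over $\Bbbk$. Hence the
rank of $G$ is the generic rank of the $n$-dimensional Fourier transform of $M$.
By \cite[Theorem 1.2]{IT} (see also \cite[Corollaire 8.6]{Bry}), this is the
degree of the projection of the characteristic cycle of $M$ to the space of
covectors, which is \eqref{eq_ilo}.
\end{proof}

We recall the normal form of such connections (see \cite[Chapter II]{Sab}). Put
\[
\theta_c=\tau(\nabla+c),\qquad
\Sigma=\{\lambda\in\bC\mid 0\le\operatorname{Re}\lambda<1\}.
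\]
Let $W_c\subset G_\infty$ be the sum of the generalized eigenspaces of $\theta_c$
with eigenvalues in $\Sigma$, and let $W=\bigoplus_cW_c$. Similarly, let
$W^0\subset G_0$ be the sum of the generalized eigenspaces of $\tau\nabla$ with
eigenvalues in $\Sigma$. These are finite dimensional $F$-vector spaces, and
\[
G_0=W^0\otimes_FF((\tau)),\qquad G_\infty=W\otimes_FF((\tau^{-1})).
\]
A subconnection $V$ of $G_\infty$ is of the same type, so it is spanned by
$V\cap W=\bigoplus_c(V\cap W_c)$. The same statements hold after extending
scalars to $\bC$. We define two lattices,
\[
L_0=W^0\otimes_FF[[\tau]],\qquad L_\infty=W\otimes_FF[[\tau^{-1}]].
\]
By construction, $L_0$ is stable under $\tau\nabla$, and $L_\infty$ is stable
under $\nabla$.

\begin{lemma}\label{lem_lattice}
The lattice $L_0$ is stable under every $\nabla_i$, and $L_\infty$ is stable
under every $\tau^{-1}\nabla_i$.
\end{lemma}

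\begin{proof}
For $a\in F$ write $a'=\partial a/\partial u_i$. The operator
$\delta=\nabla_i+\tau c'$ commutes with $\tau$. It also commutes with $\nabla+c$,
because $[\nabla_i,c]=c'$ and $[\tau c',\nabla]=-c'$. Hence it commutes with
$\theta_c$, and for $\lambda\in F$ we get
\[
(\theta_c-\lambda)^{j+1}\delta
=\delta(\theta_c-\lambda)^{j+1}+(j+1)\lambda'(\theta_c-\lambda)^j .
\]
So $\delta$ preserves each generalized eigenspace of $\theta_c$, and
$\delta W_c\subset W_c$. Therefore
$\tau^{-1}\nabla_iW_c\subset W_c+\tau^{-1}W_c$, and the Leibniz rule gives the
second assertion. The same computation on $G_0$, with $c=0$, gives
$\nabla_iW^0\subset W^0$, and hence the first assertion.
\end{proof}

From now on we extend scalars from $F$ to $\bC$, keeping the notations $G$,
$\nabla$, $W$, $L_0$ and $L_\infty$. The operators $\nabla_i$ do not extend, but
they leave the following trace.

\begin{proposition}\label{prop_growth}
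There is an integer $\kappa\ge0$ such that, for all $k\ge0$ and all $f\in\bC[x]$
of degree at most $k$,
\[
[f\omega]\in\tau^{-k-\kappa}L_0\qquad\text{and}\qquad
[f\omega]\in\tau^{\kappa}L_\infty .
\]
\end{proposition}

\begin{proof}
Choose $\kappa$ so that this holds for $f=1$. By linearity, we may assume that
$f=x^\alpha$ is a monomial, and then we can work over $F$. By \eqref{eq_x},
\[
[x^\alpha\omega]=\prod_i(-\tau^{-1}\nabla_i)^{\alpha_i}[\omega].
\]
Since $\nabla_i$ commutes with $\tau$, Lemma \ref{lem_lattice} concludes the
proof.
\end{proof}


\section{Gaussian functionals and a zero estimate}\label{sec_zero}

For $p\in Z$, the Hessian of $\ell$ is a nondegenerate quadratic form on $T_pX$.
Let $\Delta_p$ be the associated Laplacian, acting on polynomial functions on
$T_pX$. If a polynomial $h$ satisfies $\ord_p(h|_X)\ge2\mu$, let
$h_{2\mu}\in\Sym^{2\mu}T_p^*X$ be the term of degree $2\mu$ of $h|_X$ at $p$, and
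set
\[
\langle h\rangle_{p,\mu}:=\frac{\Delta_p^\mu h_{2\mu}}{2^\mu\mu!}\in\bC .
\]
This number is linear in $h$. It is defined algebraically from $X$, $\ell$, $p$
and $h$, so
\begin{equation}\label{eq_galois}
\langle h^\sigma\rangle_{\sigma(p),\mu}=\sigma\bigl(\langle h\rangle_{p,\mu}\bigr)
\qquad\text{for }\sigma\in\Aut(\bC/K).
\end{equation}
At the real point $p_0$ the Hessian is positive definite, and
$\langle h\rangle_{p_0,\mu}$ is the mean of $h_{2\mu}$ for the corresponding
Gaussian probability measure on $T_{p_0}X(\bR)$.

\begin{lemma}\label{lem_gauss}
For each $p\in Z$, there are a $\bC[\tau^{\pm1}]$-linear map
$I_p\colon G\to\bC((\tau^{-1}))$ and a constant $a_p\ne0$ with the following
properties.
\begin{enumerate}
\item For all $v\in G$, we have
$I_p(\nabla v)=\bigl(\partial_\tau-\ell(p)-\frac d{2\tau}\bigr)I_p(v)$.
\item If $\ord_p(h|_X)\ge2\mu$, then
$I_p[h\omega]\in a_p\langle h\rangle_{p,\mu}\,\tau^{-\mu}
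+\tau^{-\mu-1}\bC[[\tau^{-1}]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $M\subset M'$ induces a map, compatible with $\nabla$, from $G$ to
the twisted de Rham cohomology
\[
M'\otimes_DE=\Omega^d(U)[\tau^{\pm1}]\big/
(\mathrm d-\tau\,\mathrm d\ell\wedge)\,\Omega^{d-1}(U)[\tau^{\pm1}],
\]
on which $\nabla$ acts as $\partial_\tau-\ell$. By the Morse lemma, choose local
analytic coordinates $z_1,\dots,z_d$ at $p$ in which $\ell=\ell(p)+\frac12|z|^2$.
Let $\Delta=\sum\partial_{z_j}^2$. For a germ $g(z)$ put
\[
I(g)=\sum_{j\ge0}\frac{(\Delta^jg)(0)}{2^jj!}\,\tau^{-j},
\]
and extend $I$ linearly in $\tau^{\pm1}$. From
$[\Delta,z_j]=2\partial_{z_j}$ we get $I(z_jg)=\tau^{-1}I(\partial_{z_j}g)$. So
$g\,\mathrm dz\mapsto I(g)$ annihilates the image of
$\mathrm d-\tau\,\mathrm d\ell\wedge$, and it defines $I_p$.

If $g$ is homogeneous of degree $2j$, then $I(g)$ is a multiple of $\tau^{-j}$,
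and
\[
I\bigl(\tfrac12|z|^2g\bigr)=\frac1{2\tau}\sum_iI\bigl(\partial_{z_i}(z_ig)\bigr)
=\frac{d+2j}{2\tau}I(g)=\Bigl(\frac d{2\tau}-\partial_\tau\Bigr)I(g).
\]
For $g$ homogeneous of odd degree both ends vanish. This proves (1). Property (2)
is immediate from the definition, with $a_p$ the value of $\omega/\mathrm dz$ at
$p$.
\end{proof}

We extend $I_p$ to $G_\infty$ by linearity. By (1), it intertwines $\theta_c$
with the operator $\tau\partial_\tau-\frac d2+\tau(c-\ell(p))$ on
$\bC((\tau^{-1}))$. If $c\ne\ell(p)$, this operator has no generalized
eigenvector. If $c=\ell(p)$, its generalized eigenspaces are the lines
$\bC\tau^j$, with eigenvalues $j-\frac d2$. Setting $e=\lceil d/2\rceil$, we
conclude that
\begin{equation}\label{eq_IW}
I_p(W_c)=0\quad\text{for }c\ne\ell(p),\qquad
I_p(W_{\ell(p)})\subset\bC\,\tau^{e}.
\end{equation}

\begin{proposition}\label{prop_zero}
There is a constant $C$ with the following property. Let $a,\mu\ge0$ be integers,
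and let $v\in G$ satisfy
\[
v\in\tau^{-a}L_0,\qquad v\in\tau^\kappa L_\infty,\qquad
0\ne I_p(v)\in\tau^{-\mu}\bC[[\tau^{-1}]]\quad\text{for all }p\in Z.
\]
Then $b\mu\le ra+C$.
\end{proposition}

\begin{proof}
Let $\rho\le r$ be the dimension of the $\bC(\tau)$-span of
$v,\nabla v,\nabla^2v,\dots$ in $G\otimes\bC(\tau)$. The first $\rho$ of these
vectors form a basis of the span, so the Wronskian
\[
w=v\wedge\nabla v\wedge\dots\wedge\nabla^{\rho-1}v\in\textstyle\bigwedge^\rho G
\]
is nonzero. We estimate it at both ends.

Since $\tau\nabla$ preserves $L_0$, we have $\nabla^jv\in\tau^{-a-j}L_0$. Hence
\begin{equation}\label{eq_w0}
w\in\tau^{-ra-r^2}\textstyle\bigwedge^\rho L_0 .
\end{equation}

Let $V\subset G_\infty$ be the subconnection generated by $v$. It has rank
$\rho$, and it is spanned by the $\rho$-dimensional complex vector space
$W'=\bigoplus_c(V\cap W_c)$. For $p\in Z$, the functional $I_p$ is nonzero on
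$V$. By \eqref{eq_IW}, $\tau^{-e}I_p$ restricts to a complex linear form on $W'$
which is nonzero on the summand $c=\ell(p)$ and vanishes on all other summands.
The values $\ell(p)$ are distinct by Lemma \ref{lem_crit}. So these $b$ forms are
linearly independent, and we can complete them to a system of coordinates on
$W'$.

We express the vectors $\nabla^jv\in W'\otimes\bC((\tau^{-1}))$ in these
coordinates. All their coordinates lie in $\tau^\kappa\bC[[\tau^{-1}]]$, because
$\nabla$ preserves $\tau^\kappa L_\infty$. The first $b$ coordinates are the
series $\tau^{-e}I_p(\nabla^jv)$, which lie in $\tau^{-\mu}\bC[[\tau^{-1}]]$ by
Lemma \ref{lem_gauss}(1). Taking the determinant, we obtain
\begin{equation}\label{eq_winf}
w\in\tau^{r\kappa-b\mu}\textstyle\bigwedge^\rho L_\infty .
\end{equation}

Finally, fix a basis of $G$ over $\bC[\tau^{\pm1}]$. The coordinates of $w$ in
the induced basis of $\bigwedge^\rho G$ are Laurent polynomials, not all zero. By
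\eqref{eq_w0} and \eqref{eq_winf}, every exponent occurring in them is at least
$-ra-r^2-C_0$ and at most $r\kappa-b\mu+C_0$, where $C_0$ depends only on the
basis and on the two lattices. So we can take $C=r^2+r\kappa+2C_0$.
\end{proof}


\section{The proofs}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We first make the orders of vanishing equal. Let $\Gamma$ be the group of
permutations of $Z$ induced by $\Aut(\bC/K)$, and choose an automorphism
$\sigma_\gamma$ inducing each $\gamma\in\Gamma$. The polynomial
$\phi=\prod_{\gamma}f^{\sigma_\gamma}$ has degree at most $k'=|\Gamma|\,k$. It
does not vanish identically on $X$, since $X$ is irreducible and defined over
$K$. As $\Gamma$ is transitive, $\phi|_X$ has the same order
\[
m=\frac{|\Gamma|}{b}\sum_{p\in Z}\ord_p(f|_X)
\]
at every point of $Z$. Thus \eqref{eq_main} is equivalent to
\begin{equation}\label{eq_goal}
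bm\le2rk'.
\end{equation}

Since $K\subset\bR$, complex conjugation belongs to $\Aut(\bC/K)$. So the
polynomial $g=\phi\,\overline\phi$, where the bar conjugates the coefficients,
has degree at most $2k'$ and order $2m$ at every point of $Z$. The same is true
of all its conjugates $g^\sigma$, for $\sigma\in\Aut(\bC/K)$.

Let $\nu\ge1$ and put $\mu=m\nu$. Let $\phi_m\ne0$ be the initial form of
$\phi|_X$ at $p_0$. On the real tangent space at $p_0$, the initial form of
$g^\nu$ is the function $|\phi_m|^{2\nu}$. Its Gaussian mean is positive, that
is,
\[
\langle g^\nu\rangle_{p_0,\mu}>0 .
\]
For each $p\in Z$, choose $\sigma_p\in\Aut(\bC/K)$ with $\sigma_p(p_0)=p$. By
\eqref{eq_galois}, we have $\langle(g^{\sigma_p})^\nu\rangle_{p,\mu}\ne0$. Hence a
general linear combination $h$ of the $b$ polynomials $(g^{\sigma_p})^\nu$
satisfies
\[
\deg h\le2k'\nu,\qquad \ord_p(h|_X)\ge2\mu,\qquad
\langle h\rangle_{p,\mu}\ne0\qquad\text{for all }p\in Z.
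\]
By Proposition \ref{prop_growth} and Lemma \ref{lem_gauss}(2), the element
$v=[h\omega]$ fulfills the hypotheses of Proposition \ref{prop_zero} with
$a=2k'\nu+\kappa$. Therefore
\[
bm\nu\le r(2k'\nu+\kappa)+C .
\]
The constants $\kappa$ and $C$ do not depend on $\nu$. Dividing by $\nu$ and
letting $\nu\to\infty$, we obtain \eqref{eq_goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_deg}]
Let $j=\lfloor2kr/b\rfloor$. By Theorem \ref{thm_main}, a polynomial of degree at
most $k$ which vanishes on $X$ to order at least $j+1$ at each of the $b$ points
of $Z$ is zero on $X$. So a function on $X$ given by such a polynomial is
determined by its $j$-jets at these smooth points, and
$h_X(k)\le b\binom{d+j}d$. Since $h_X(k)\sim\deg X\cdot k^d/d!$ as $k\to\infty$,
the bound for the degree follows. For smooth $X$ we have $r=b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_bideg}]
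The case $i=d$ follows from $b_d(X)=\deg X$ and \eqref{eq_deg}, so let $i<d$.
Take a real affine subspace of codimension $i$ which is transverse to $X$ at an
elliptic point, and move it slightly to a general real one, $L$. By Bertini's
theorem, $X\cap L$ is smooth and irreducible, of dimension $d-i$ and degree
$\deg X$. It has an elliptic point, because a nondegenerate minimum survives
restriction and small perturbation. Its LO degree is $b_i(X)$ by
\cite[Theorem 1.4]{MRWW}. So the lower bound is \eqref{eq_deg} for $X\cap L$.

For the upper bound, $b_i(X)$ is at most the corresponding polar degree of
$\overline X$ \cite[Theorem 1.4(a)]{Goe}. Polar degrees are unchanged by a
general projection onto a hypersurface \cite{Pie}, where B\'ezout's theorem
bounds this one by $\deg X\,(\deg X-1)^{d-i}$. We conclude by \eqref{eq_deg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_finite}]
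Since $1\le\LOdeg(X)\le\ILOdeg(X)\le r$, the two numerical bounds follow from
\eqref{eq_hilb}; note that the affine span of $X$ has dimension $h_X(1)-1$. This
span is defined over $\bR$, so we may assume that $n$ is bounded. A variety is
the common zero set of the polynomials of degree at most its own degree that
vanish on it, and for real $X$ these are spanned by real polynomials. Hence all
the pairs $(X,X(\bR))$ occur as fibers in finitely many semialgebraic families.
Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ed}]
For a subvariety $S\subset\bC^n$, let
$\widetilde S=\{(x,|x|^2)\mid x\in S\}\subset\bC^{n+1}$. Up to a scalar factor
and an additive constant, a generic linear function on $\widetilde S$ is the
function $|x-y|^2$ on $S$ with $y$ generic. So
$\LOdeg(\widetilde S)=\EDdeg(S)$. Taking $y$ to be a real smooth point of $X$, we
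see that $\widetilde X$ has an elliptic point.

The multiplicities $m_S$ are determined by the identity
$\chi(IC_X)=\sum_S(-1)^{\dim S}m_SEu_S$ of constructible functions, in which the
local Euler obstructions $Eu_S$ do not depend on the embedding. As
$\widetilde X\cong X$, we get $\ILOdeg(\widetilde X)=\sum_Sm_S\EDdeg(S)$. All the
assertions now follow from Theorem \ref{thm_main}, Theorem \ref{thm_deg} and
Corollary \ref{cor_finite} applied to $\widetilde X$, together with the
inequality $\deg X\le\deg\widetilde X$.
\end{proof}


\section{Sharpness and examples}\label{sec_ex}

We begin with the equality cases in Theorems \ref{thm_main} and \ref{thm_deg}.

\begin{ex}\label{ex_sharp}
For $b\ge1$, the curve $C_b=\{(t,t^2,\dots,t^{b+1})\}$ is smooth, has an elliptic
point, and has LO degree $b$ and degree $b+1$. Both invariants are multiplicative
for products of affine varieties. Thus $X=C_b\times(C_1)^{d-1}$ has
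\[
\dim X=d,\qquad\LOdeg(X)=b,\qquad\deg X=2^{d-1}(b+1).
\]
Consequently, the largest degree of a smooth real $d$-fold with an elliptic point
and LO degree $b$ lies between $2^{d-1}(b+1)$ and $2^db$.

Suppose $d\ge2$, and let $z$ be the parameter on one of the parabolas $C_1$. It
takes the same value $z_0$ at all $b$ critical points. The function
$(z-z_0)^{2k}$ is a polynomial of degree $k$ in the coordinates $z$ and $z^2$,
and it gives equality in \eqref{eq_main}.
\end{ex}

\begin{ex}
Let $X$ be the image of $\bC^d$ under all monomials of degrees one and two.
Linear optimization on $X$ is unconstrained quadratic optimization, so $b=r=1$.
Here $h_X(k)=\binom{d+2k}d$, and \eqref{eq_hilb} is an equality for every $k$.
\end{ex}

The exponential factor is also needed for the nearest point problem.

\begin{ex}
Let $X$ be the variety of symmetric $(d+1)\times(d+1)$ matrices of rank one and
trace one, with the Frobenius norm. It is smooth of dimension $d$, and its
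closure is the quadratic Veronese variety, of degree $2^d$. The critical points
of the distance from a general symmetric matrix are the projectors onto its
eigenlines, so $\EDdeg(X)=d+1$. Hence the constant $2^d$ in Theorem \ref{thm_ed}
cannot be improved by more than the factor $d+1$.
\end{ex}

Some important singular models need no correction term. For example, the variety
of rectangular matrices of bounded rank is an open subset of a Schubert variety
in a Grassmannian, so its intersection complex has irreducible characteristic
cycle \cite{BFL}. In general, however, neither the elliptic point nor the
correction can be dropped, as we see by returning to \eqref{eq_two}.

\begin{ex}
The surface $x_3=x_1x_2+x_1^m$ is smooth and real, with $\LOdeg=\ILOdeg=1$. Its
second fundamental form is indefinite at every real point, so it has no elliptic
point. For $m\ge5$ it violates \eqref{eq_deg}, and therefore also
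\eqref{eq_main}.

The curve $X=\{(t^{m-1},t^m)\}$ has elliptic points and $\LOdeg(X)=1$. It is
unibranch of multiplicity $m-1$ at the origin, so
\[
CC(IC_X)=[T^*_X\bC^2]+(m-2)[T^*_0\bC^2],\qquad\ILOdeg(X)=m-1 .
\]
Theorem \ref{thm_deg} reads $m\le2(m-1)$. It would be false for $m\ge3$ with
$\LOdeg(X)$ in place of $\ILOdeg(X)$.
\end{ex}

\end{document}
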